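\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\conv}{\operatorname{conv}}
\title{Honing polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nor\'en proved that a subdivision of a diced polytope into totally sharp cells supports a cellular resolution. We remove the dicing hypothesis and replace sharpness by a weaker condition on the cells, which we derive from a necessary and sufficient criterion. It follows that every subdivision into generalized permutohedra supports a cellular resolution. Every mixed subdivision of a Minkowski sum of standard simplices supports a minimal one, even if it is neither fine nor regular. Conversely, the fine mixed subdivisions are the only subdivisions of polytopes that support minimal linear resolutions. The proofs use the Mayer--Vietoris sequence and the Morse theory of linear functionals.
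\end{abstract}

\section{Introduction}

A subdivision of a lattice polytope, with its vertices read as monomials, defines a complex of free modules, and one would like to see from the cells whether this complex is a resolution. Two kinds of results are known. The first uses tropical convexity and needs the subdivision to be regular. Dochtermann, Joswig, and Sanyal~\cite{DJS} treated regular mixed subdivisions of dilated simplices, and asked in their Section~7 whether regularity is necessary. The extension to Minkowski sums of standard simplices was announced by Dochtermann, Fink, and Sanyal~\cite{DFS}, and a proof is in Almousa, Dochtermann, and Smith~\cite{ADS}. The second kind needs the cells to be small. The main theorem of Nor\'en~\cite{N} states that any subdivision of a diced polytope into totally sharp cells resolves the ideal of its lattice points. This removes regularity for fine mixed subdivisions. It does not apply to the other mixed subdivisions, whose cells need not be sharp.

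We prove a theorem that assumes neither regularity nor small cells. The failure of a cell to be sharp is recorded by its \emph{gaps}, and Theorem~\ref{thm:criterion} characterizes the subdivisions that support resolutions by the homology of the cells with a given gap. The main result, Theorem~\ref{thm:main}, is that every \emph{honed} subdivision of a lattice polytope supports a resolution. It improves on the earlier work in three ways.
\begin{itemize}
\item[-] Neither the polytope nor its cells need to be diced. Moreover, sharpness of a $k$-dimensional cell is a condition on every $k+1$ coordinates, and we only need it for every $k$ coordinates. The statement with $k-1$ is false.
\item[-] Cells of any size are allowed if each of their edges is parallel to some $\e_i-\e_j$ or to a nonnegative vector. This includes all generalized permutohedra, and such cells may be mixed with totally sharp ones.
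\item[-] Every mixed subdivision of a Minkowski sum of standard simplices supports minimal resolutions of its coarse and fine type ideals. For these ideals this completes the answer to the question about regularity.
\end{itemize}
We also prove two converses. A subdivision that minimally resolves an integrally closed ideal has only sharp cells. A subdivision that supports a minimal linear resolution is a fine mixed subdivision.

The topological tools are classical. The Mayer--Vietoris argument is the usual one behind topological Helly theorems, which Fl{\o}ystad~\cite{Fl} has related to cellular resolutions. The filtration by a linear functional is a form of the Morse theory of Bestvina and Brady~\cite{BB}. The notion of sharpness, and the idea of comparing subcomplexes with convex pieces of the polytope, are taken from~\cite{N}.

Section~\ref{Cell} fixes notation and collects the topological lemmas. Gaps and honed polytopes are defined in Section~\ref{Poly}. Section~\ref{Main} contains the main theorem, its consequences, and the converses.

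\section{Cellular resolutions and linear Morse theory}\label{Cell}

Homology has coefficients in an arbitrary field $\K$. A polytopal complex is \emph{labeled} if every vertex carries a monomial. The label $\ell(\sigma)$ of a cell is then the least common multiple of the labels of its vertices.

\begin{definition}
A labeled complex is a \emph{cellular resolution} if for every monomial, the cells whose labels divide it form an empty or acyclic complex. It is \emph{minimal} if no cell has the same label as one of its proper faces.
\end{definition}

By Bayer and Sturmfels~\cite[Proposition 1.2 and Remark 1.4]{BS}, these conditions say that the homogenized cellular chain complex is a free resolution, respectively the minimal free resolution, of the ideal generated by the vertex labels.

Throughout, $P$ is a lattice polytope in $\R^n_{\ge0}$. A \emph{subdivision} of $P$ is a polytopal complex $X$ with union $P$ whose vertex set $V(X)$ lies in $\Z^n$. A vertex $v$ is labeled by $x^v\in\K[x_1,\ldots,x_n]$. Thus $\ell(\sigma)=x^{m(\sigma)}$, where $m_j(\sigma)$ is the maximum of the $j$th coordinate on $\sigma$.

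For $J\subseteq[n]$ and $a\in\Z^J$, put
\[P_{\le a}=\{p\in P\mid p_j\le a_j\text{ for all }j\in J\},\qquad X_{\le a}=\{\sigma\in X\mid\sigma\subseteq P_{\le a}\}.\]
Leaving a coordinate out of $J$ has the same effect as giving it a large bound. So $X$ is a cellular resolution if and only if $X_{\le a}$ is empty or acyclic for all $J$ and $a$. There are three ideals to consider,
\[I_X=\langle x^v\mid v\in V(X)\rangle\ \subseteq\ I_P=\langle x^v\mid v\in P\cap\Z^n\rangle\ \subseteq\ \overline{I_P}=\langle x^b\mid P_{\le b}\neq\emptyset\rangle.\]
The last is the integral closure of each of the first two.

We identify $w\in\R^n$ with the functional $p\mapsto w\cdot p$, and write $Q^w$ for the face of a polytope $Q$ on which $w$ is maximal. The \emph{standard simplices} are $\Delta_K=\conv\{\e_i\mid i\in K\}$ for nonempty $K\subseteq[n]$.

The next three lemmas are standard in spirit. We prove them in the form in which they are used.

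\begin{lemma}\label{lemma:mv}
Let $Y_1,\ldots,Y_r$ be subcomplexes of a polytopal complex with a common vertex. Suppose that $\bigcap_{j\in S}Y_j$ is acyclic for every nonempty proper subset $S$ of $[r]$. Then for all integers $k$,
\[\tilde H_k(Y_1\cap\cdots\cap Y_r)\cong\tilde H_{k+r-1}(Y_1\cup\cdots\cup Y_r).\]
\end{lemma}
\begin{proof}
The case $r=1$ is trivial. Let $r\ge2$ and $U=Y_1\cup\cdots\cup Y_{r-1}$. Since $Y_1\cap\cdots\cap Y_{r-1}$ is acyclic, $U$ is acyclic by induction. As $Y_r$ is also acyclic, the Mayer--Vietoris sequence gives $\tilde H_{k+r-1}(U\cup Y_r)\cong\tilde H_{k+r-2}(U\cap Y_r)$. Now apply the induction hypothesis to the complexes $Y_j\cap Y_r$ with $j<r$.
\end{proof}

\begin{lemma}\label{lemma:retract}
Let $X$ be a polytopal complex with union $|X|\subseteq\R^n$, and let $W\subseteq\R^n$ be open and convex. The subcomplex of cells disjoint from $W$ is a deformation retract of $|X|\setminus W$.
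\end{lemma}
\begin{proof}
If some cell meets $W$, then so does a maximal cell $\sigma$. Since $W$ is open, it contains a relative interior point $p$ of $\sigma$. By convexity, a point of $\sigma\setminus W$ that moves directly away from $p$ stays outside $W$. Radial projection from $p$ in $\sigma$ therefore deforms $|X|\setminus W$ onto $|X\setminus\{\sigma\}|\setminus W$. Repeat until no cell meets $W$.
\end{proof}

\begin{definition}
Let $X$ be a subdivision, let $w\in\R^n$, and let $\tau$ be a cell on which $w$ is constant. The \emph{descending star} of $\tau$ is $C_w(\tau)=\{\sigma\in X\mid\sigma^w=\tau\}$.
\end{definition}

The descending stars partition the cells of $X$.

\begin{lemma}\label{lemma:morse}
Let $X$ be a subdivision of $P$ and let $w\in\R^n$. The descending stars can be ordered so that the union of each initial segment is a subcomplex. If $\tau\subseteq P^{-w}$, then $C_w(\tau)=\{\tau\}$. Otherwise the relative chain complex spanned by $C_w(\tau)$ is exact.
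\end{lemma}
\begin{proof}
Order the cells $\tau$ by increasing value of $w$, and break ties by increasing dimension. If $\rho$ is a face of $\sigma$, then either $\max_\rho w<\max_\sigma w$ or $\rho^w$ is a face of $\sigma^w$. This proves the first claim, and the second is clear.

Suppose that $\tau\not\subseteq P^{-w}$. Move the origin into $\tau$ and project along the span of $\tau$. The images of the cells containing $\tau$ generate a fan of pointed cones. Its support is the convex cone generated by the image of $P$. The functional $w$ descends to the quotient and takes a negative value on this support. Intersecting the fan with the hyperplane $w=-1$ thus gives a polyhedral complex $L$ with nonempty convex support.

The section of a nonzero pointed cone is nonempty and bounded exactly when $w$ is negative on all nonzero points of the cone. Hence the bounded cells of $L$ correspond to $C_w(\tau)\setminus\{\tau\}$. An unbounded cell of $L$ contains no line, so it is homeomorphic to a closed halfspace and deformation retracts onto its boundary. Removing these cells in order of decreasing dimension shows that the bounded subcomplex of $L$ is contractible. Up to a shift and a choice of orientations, its augmented chain complex is the complex spanned by $C_w(\tau)$, with $\tau$ as the empty cell.
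\end{proof}

The function $\sigma\mapsto\max_\sigma w$ is constant on each descending star, and $P^{-w}$ has Euler characteristic one. So Lemma~\ref{lemma:morse} also gives
\begin{equation}\label{eq:euler}
\sum_{\sigma\in X}(-1)^{\dim\sigma}\max_\sigma w=\min_P w.
\end{equation}

\section{Gaps and honed polytopes}\label{Poly}

From now on $J$ is a nonempty subset of $[n]$. For $a\in\Z^J$ let
\[W_a=\{p\in\R^n\mid p_j>a_j\text{ for all }j\in J\}.\]
A gap is a system of bounds that a polytope exceeds one at a time, but never all at once.

\begin{definition}
A \emph{$J$-gap} of a lattice polytope $Q$ is a vector $a\in\Z^J$ such that $m_j(Q)>a_j$ for all $j\in J$ and $Q\cap W_a=\emptyset$. The polytope is \emph{$J$-sharp} if it has no $J$-gap, \emph{sharp} if it is $J$-sharp for all $J$, and \emph{totally sharp} if each of its faces is sharp.
\end{definition}

\begin{proposition}\label{prop:sharp}
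A lattice polytope $Q$ is $J$-sharp if and only if it contains a point $p$ with $p_j>m_j(Q)-1$ for all $j\in J$. It is sharp if and only if it is $[n]$-sharp, and also if and only if it is $J$-sharp whenever $|J|\le\dim Q+1$.
\end{proposition}
\begin{proof}
A $J$-gap $a$ has $a_j\le m_j(Q)-1$ for all $j\in J$, so such a point $p$ would lie in $W_a$. If there is no such point, then $(m_j(Q)-1)_{j\in J}$ is a $J$-gap. Thus sharpness means that the $n$ convex sets $\{p\in Q\mid p_j>m_j(Q)-1\}$ have a common point, and the last claim is Helly's theorem.
\end{proof}

This extends the terminology of~\cite{N}. There $Q$ is cut by all hyperplanes $p_i=c$ with $c\in\Z$, and it is called \emph{diced} if the pieces have lattice vertices. A diced polytope is called sharp if a piece of full dimension has the same label as $Q$. A relative interior point $p$ of a piece $\rho$ satisfies $\lceil p_j\rceil=m_j(\rho)$, and the condition on $p$ in Proposition~\ref{prop:sharp} is open. So the two notions of sharpness agree for diced polytopes.

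\begin{example}\label{ex:gaps}
The segment from $(1,0)$ to $(0,2)$ is totally sharp but not diced. The hexagon $\Delta_{\{1,2\}}+\Delta_{\{1,3\}}+\Delta_{\{2,3\}}$ is $J$-sharp for $|J|\le2$, but it has the gap $(1,1,1)$. The triangle $2\Delta_{[3]}$ has the $\{1,2\}$-gap $(1,1)$, and so does its edge $2\Delta_{\{1,2\}}$.
\end{example}

The gap of the triangle already occurs on a face of small dimension. Gaps of this kind will turn out to be harmless.

\begin{definition}
A lattice polytope $Q$ is \emph{$J$-honed by $w\in\R^n$} if
\begin{itemize}
\item[-] $Q$ and $Q^w$ have the same $J$-gaps, and
\item[-] either there are no such gaps, or $\dim Q^w<|J|$.
\end{itemize}
A subdivision is \emph{honed} if for every $J$ there is a $w$ by which all of its cells are $J$-honed.
\end{definition}

A totally sharp polytope is $J$-honed by every $w$. A second class of examples is defined by edge directions alone.

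\begin{definition}
A lattice polytope is an \emph{exchange polytope} if each of its edges is parallel to a vector $\e_i-\e_j$ or to a vector with nonnegative entries. It is a \emph{generalized permutohedron} if all edges are of the first kind.
\end{definition}

Both classes are closed under taking faces, dilations, and Minkowski sums. The exchange polytopes also include the generalized permutohedra of type $B$, whose edges are parallel to vectors $\e_i\pm\e_j$ and $\e_i$. Put
\[w_J=(n+1)\sum_{j\in J}\e_j+\sum_{j\notin J}j\,\e_j.\]
For generalized permutohedra, the following proof is a form of the greedy algorithm of Edmonds~\cite{Ed}.

\begin{proposition}\label{prop:exchange}
Every exchange polytope $Q$ is $J$-honed by $w_J$.
\end{proposition}
\begin{proof}
Let $F=Q^{w_J}$, and orient an edge of $Q$ so that $w_J$ strictly increases along it. Since $w_J$ has positive entries, the direction is nonnegative or is a positive multiple of some $\e_i-\e_j$ with $j\notin J$. In both cases no coordinate in $J$ decreases. Every vertex of $Q$ is joined to $F$ by a path of such edges. Taking convex combinations, we find for every $p\in Q$ a point $p'\in F$ with $p'_j\ge p_j$ for all $j\in J$. Hence $m_j(F)=m_j(Q)$ for $j\in J$, and $F$ meets $W_a$ if and only if $Q$ does. So $Q$ and $F$ have the same $J$-gaps.

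The functional $w_J$ is constant on each edge of $F$, so the edge is parallel to some $\e_i-\e_j$ with $i,j\in J$. These vectors span a space of dimension $|J|-1$, and therefore $\dim F<|J|$.
\end{proof}

\section{Subdivisions with honed cells}\label{Main}

Let $X$ be a subdivision of $P$ and let $a\in\Z^J$. Define subcomplexes $Y_a\subseteq Z_a$ by
\[Y_a=\{\sigma\in X\mid m_j(\sigma)\le a_j\text{ for some }j\in J\},\qquad Z_a=\{\sigma\in X\mid\sigma\cap W_a=\emptyset\}.\]
The \emph{gap complex} $G_a$ is the relative cellular chain complex of $(Z_a,Y_a)$. Its basis consists of the cells that have $a$ as a $J$-gap.

\begin{theorem}\label{thm:criterion}
A subdivision $X$ of $P$ is a cellular resolution if and only if $H_k(G_a)=0$ for every nonempty $J\subseteq[n]$, every $a\in\Z^J$ with $X_{\le a}\neq\emptyset$, and every $k\ge|J|$.
\end{theorem}
\begin{proof}
Let $r=|J|$ and let $v$ be a vertex of $X_{\le a}$. The set $P\setminus W_a$ is the union of the convex sets $\{p\in P\mid p_j\le a_j\}$ for $j\in J$. They all contain $v$, so the union is contractible. By Lemma~\ref{lemma:retract} the complex $Z_a$ is contractible, and hence $H_{k+r}(G_a)\cong\tilde H_{k+r-1}(Y_a)$ for all $k$.

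The $r$ complexes $\{\sigma\in X\mid m_j(\sigma)\le a_j\}$ have union $Y_a$ and intersection $X_{\le a}$. Their other intersections are the complexes $X_{\le a'}$, where $a'$ is the restriction of $a$ to a nonempty proper subset of $J$. If all these $X_{\le a'}$ are acyclic, then Lemma~\ref{lemma:mv} gives
\begin{equation}\label{eq:iso}
\tilde H_k(X_{\le a})\cong H_{k+r}(G_a)\qquad\text{for all }k.
\end{equation}
Each $X_{\le a'}$ contains $v$. So if $X$ is a cellular resolution, then \eqref{eq:iso} applies and $G_a$ is exact. Conversely, if the gap complexes satisfy the condition, then \eqref{eq:iso} shows by induction on $r$ that every nonempty $X_{\le a}$ is acyclic.
\end{proof}

\begin{theorem}\label{thm:main}
Every honed subdivision $X$ of a lattice polytope $P$ in $\R^n_{\ge0}$ is a cellular resolution of $I_X$.
\end{theorem}
\begin{proof}
Fix $J$ and $a\in\Z^J$, and choose $w$ so that all cells are $J$-honed by $w$. A cell $\sigma$ has the gap $a$ if and only if $\sigma^w$ has it, and in that case $\dim\sigma^w<|J|$. The basis of $G_a$ is therefore a union of entire descending stars $C_w(\tau)$, each with $\dim\tau<|J|$.

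The ordering in Lemma~\ref{lemma:morse} induces a filtration of $G_a$ whose nonzero quotients are the complexes spanned by these descending stars. Each quotient is exact or consists of a single cell of dimension less than $|J|$. Thus $H_k(G_a)=0$ for $k\ge|J|$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{corollary}\label{cor:cells}
A subdivision $X$ of $P$ is a cellular resolution of $I_X$ in each of the following cases.
\begin{itemize}
\item[(a)] Every cell $\sigma$ is $J$-sharp whenever $|J|\le\dim\sigma$.
\item[(b)] Every maximal cell is totally sharp or an exchange polytope.
\end{itemize}
In particular, every subdivision into generalized permutohedra is a cellular resolution.
\end{corollary}
\begin{proof}
In case (a) all cells are $J$-honed by $w=0$. In case (b) every cell is totally sharp or an exchange polytope, so by Proposition~\ref{prop:exchange} all cells are $J$-honed by $w_J$.
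\end{proof}

\begin{example}
Let $X$ consist of the quadrilateral with vertices $(0,0)$, $(3,0)$, $(2,2)$, $(0,3)$ and its faces. The edges are sharp, and every polytope is $J$-sharp when $|J|=1$. For $a=(2,2)$ the gap complex is spanned by the quadrilateral alone, and $X_{\le a}$ consists of two points, in agreement with~\eqref{eq:iso}. So $\dim\sigma$ cannot be replaced by $\dim\sigma-1$ in (a).
\end{example}

For diced polytopes and diced cells, the next statement is the main theorem of~\cite{N}.

\begin{corollary}\label{cor:sharp}
If all cells of a subdivision $X$ of $P$ are sharp, then $X$ is a cellular resolution and $I_X=I_P=\overline{I_P}$.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:cells} it remains to show that $x^b\in I_X$ if $b\in\Z^n$ and $P_{\le b}\neq\emptyset$. Let $\sigma$ be a minimal cell that contains a point $q$ of $P_{\le b}$. Suppose that $J=\{j\mid m_j(\sigma)>b_j\}$ is nonempty. As $\sigma$ is $J$-sharp, it contains a point $p$ with $p_j>b_j$ for all $j\in J$. Move $q$ directly away from $p$ until it reaches a proper face of $\sigma$. The coordinates in $J$ decrease, and the other coordinates obey their bounds on all of $\sigma$. So the face meets $P_{\le b}$, contrary to the choice of $\sigma$. Hence $J$ is empty, and the label of any vertex of $\sigma$ divides $x^b$.
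\end{proof}

A \emph{mixed subdivision} of $P=\Delta_{K_1}+\cdots+\Delta_{K_d}$ is a subdivision in which every cell comes with a decomposition $\sigma=\Delta_{B_1}+\cdots+\Delta_{B_d}$, where $B_r\subseteq K_r$, such that the decomposition of each face $\sigma^w$ is $\Delta_{B_1}^w+\cdots+\Delta_{B_d}^w$. It is \emph{fine} if $\dim\sigma=\sum_r(|B_r|-1)$ for all cells. There are two natural labelings,
\[\ell(\sigma)=\prod_{r=1}^d\prod_{i\in B_r}x_i\qquad\text{and}\qquad\ell'(\sigma)=\prod_{r=1}^d\prod_{i\in B_r}z_{r,i}.\]
Both are least common multiples of vertex labels, because a vertex of $\sigma^{\e_i}$ has $r$th summand $\e_i$ whenever $i\in B_r$. In particular $\ell$ is the usual labeling. In the language of~\cite{DJS,ADS}, the vertex labels generate the \emph{coarse} and the \emph{fine type ideal}, respectively.

\begin{corollary}\label{cor:mixed}
Every mixed subdivision of a Minkowski sum of standard simplices is a minimal cellular resolution, both with the labeling $\ell$ and with the labeling $\ell'$.
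\end{corollary}
\begin{proof}
The cells are generalized permutohedra, so $\ell$ gives a resolution by Corollary~\ref{cor:cells}. Its free complex is obtained from that of $\ell'$, over $\K[z_{r,i}\mid r\in[d],\,i\in[n]]$, by dividing out the independent linear forms $z_{r,i}-z_{1,i}$ with $r\ge2$ one at a time. For a graded complex $F$ of finitely generated free modules over a polynomial ring and a nonzero linear form $\theta$, the sequence
\[H_k(F)\xrightarrow{\ \theta\ }H_k(F)\longrightarrow H_k(F/\theta F)\]
is exact. By the graded Nakayama lemma, $H_k(F/\theta F)=0$ implies $H_k(F)=0$. Hence $\ell'$ also gives a resolution. Both labels have degree $\sum_r|B_r|$, which drops on every proper face, so both resolutions are minimal.
\end{proof}

Horn~\cite{H} proved that tropical oriented matroids correspond to mixed subdivisions of dilated simplices. Corollary~\ref{cor:mixed} therefore gives minimal resolutions of the type ideals of all tropical oriented matroids, realizable or not.

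We turn to the converses. Nor\'en observed that a diced polytope whose own face complex minimally resolves $I_P$ must be sharp. The following extends this to all subdivisions. It applies to $I_P$ whenever $P$ is diced, since then every nonempty $P_{\le b}$ has a lattice vertex and $I_P=\overline{I_P}$.

\begin{proposition}\label{prop:converse}
A subdivision $X$ of $P$ is a minimal cellular resolution of $\overline{I_P}$ if and only if all cells are sharp and no cell has the same label as one of its proper faces.
\end{proposition}
\begin{proof}
One direction is Corollary~\ref{cor:sharp}. For the other, let $X$ be a minimal cellular resolution with $I_X=\overline{I_P}$. For every $c\in\Z^n$ the spaces $X_{\le c}\subseteq P_{\le c}$ are both empty or both acyclic. Suppose that a cell $\sigma$ is not sharp, so that $\dim\sigma\ge1$. Put $b=m(\sigma)$ and
\[A=\bigcup_{j=1}^nX_{\le b-\e_j},\qquad B=\bigcup_{j=1}^nP_{\le b-\e_j}.\]
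All intersections of terms in these unions are of the form $X_{\le c}$ and $P_{\le c}$. By the Mayer--Vietoris sequence and the five lemma, the inclusion $A\subseteq B$ is an isomorphism in homology.

Proposition~\ref{prop:sharp} gives $\sigma\subseteq B$, and by minimality the cycle $\partial\sigma$ lies in $A$. It bounds in $B$, so $\partial\sigma=\partial\gamma$ for a cellular chain $\gamma$ in $A$. Then $\sigma-\gamma$ is a cycle in the acyclic complex $X_{\le b}$, and hence a boundary. As $\sigma\notin A$, it follows that $\sigma$ is a facet of a cell of $X_{\le b}$. That cell also has label $x^b$, which contradicts minimality.
\end{proof}

The last result needs the signed Minkowski decomposition of Ardila, Benedetti, and Doker~\cite[Section 2]{ABD}. The functions $w\mapsto\max_{i\in K}w_i$, for nonempty $K\subseteq[n]$, are linearly independent, and for every lattice generalized permutohedron $Q$ there are integers $y_K(Q)$ with
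\[\max_Qw=\sum_Ky_K(Q)\max_{i\in K}w_i\qquad\text{for all }w\in\R^n.\]
Here $y_{\{i\}}(Q)$ is the minimum of the $i$th coordinate on $Q$. Moving the negative terms to the left gives an equality of Minkowski sums. Taking faces on both sides shows that $y_L(Q^w)$ is the sum of the $y_K(Q)$ with $\Delta_K^w=\Delta_L$. The face $\Delta_K^{-w_J}$ is $\Delta_K$ if $K\subseteq J$ and is a vertex otherwise. So for $|K|\ge2$,
\begin{equation}\label{eq:face}
y_K(Q^{-w_J})=\begin{cases}y_K(Q)&\text{if }K\subseteq J,\\0&\text{otherwise.}\end{cases}
\end{equation}
As in Proposition~\ref{prop:exchange}, $\dim Q^{-w_J}<|J|$.

\begin{theorem}\label{thm:linear}
For a subdivision $X$ of $P$ and an integer $d\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a minimal cellular resolution, and $I_X$ has a $d$-linear resolution.
\item[(ii)] $\deg\ell(\sigma)=d+\dim\sigma$ for every cell $\sigma$.
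\item[(iii)] $P$ is a Minkowski sum of $d$ standard simplices, and $X$ is a fine mixed subdivision of it.
\end{itemize}
\end{theorem}

That (iii) implies (i) is due to Nor\'en~\cite{N}. Steps 3 and 4 below follow a summand from cell to cell, an idea used by Santos~\cite{S} for subdivisions of dilated simplices.

\begin{proof}
Corollary~\ref{cor:mixed} and the formula for $\ell$ show that (iii) implies (i). The labels of a minimal resolution are the degrees of the syzygies, so (i) implies (ii).

Assume (ii). The endpoints of every edge differ by a vector $\e_i-\e_j$. Hence all cells are generalized permutohedra, and so is $P$. Evaluating the decomposition of a cell $\sigma$ at the vectors $\e_i$ and at $(1,\ldots,1)$ gives $\deg\ell(\sigma)=\sum_K|K|\,y_K(\sigma)$ and $d=\sum_Ky_K(\sigma)$. Thus
\begin{equation}\label{eq:dim}
\dim\sigma=\sum_K(|K|-1)\,y_K(\sigma).
\end{equation}

\emph{Step 1: all $y_K(\sigma)$ are nonnegative.} Let $\sigma$ be a counterexample of least dimension, say $y_J(\sigma)=-c<0$, and put $r=|J|$. Then $r\ge2$, as $\sigma\subseteq\R^n_{\ge0}$. By \eqref{eq:face} and minimality, $\sigma=\sigma^{-w_J}$. So $\dim\sigma\le r-1$, and every $K$ with $|K|\ge2$ and $y_K(\sigma)\neq0$ is contained in $J$. The same argument applies to any set with a negative coefficient, so $J$ is the only one. Now \eqref{eq:dim} rules out $r=2$.

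Let $i\in J$ and $K=J\setminus\{i\}$. The face $\sigma^{-\e_i}$ is proper, since $y_J(\sigma^{-\e_i})=0$. Therefore $0\le y_K(\sigma^{-\e_i})=y_K(\sigma)-c$. By \eqref{eq:dim},
\[r-1\ge\dim\sigma\ge c\,\bigl(r(r-2)-(r-1)\bigr),\]
which forces $r=3$. Then $\sigma^{\e_i}$ is a translate of the segment $y_K(\sigma)\Delta_K$. It is an edge of $X$, so $y_K(\sigma)=c=1$. Now \eqref{eq:dim} gives $\dim\sigma=1$, although $\sigma$ has three pairwise nonparallel edges. This contradiction completes the step.

It follows that $\sigma=\sum_Ky_K(\sigma)\Delta_K$. By \eqref{eq:dim}, $\sigma$ is affinely the product of its summands of positive dimension, which we call its \emph{factors}. The index sets of two factors share at most one element. A \emph{simplex cell of type $J$} is a cell that is a translate of $\Delta_J$ with $|J|\ge2$. We call it a \emph{sink} if it lies in $P^{-w_J}$.

\emph{Step 2: for $|J|\ge2$, the number of sinks of type $J$ is $y_J(P)$.} Apply \eqref{eq:euler} to the subdivision of $F=P^{-w_J}$ induced by $X$. This gives
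\[\sum_{\sigma\subseteq F}(-1)^{\dim\sigma}\sum_Ky_K(\sigma)\max_{i\in K}w_i=\sum_Ky_K(F)\min_{i\in K}w_i.\]
Substitute $\min_{i\in K}w_i=\sum_{\emptyset\neq L\subseteq K}(-1)^{|L|-1}\max_{i\in L}w_i$ and compare the coefficients of $\max_{i\in J}w_i$. By \eqref{eq:face} the result is
\[\sum_{\sigma\subseteq F}(-1)^{\dim\sigma}y_J(\sigma)=(-1)^{|J|-1}y_J(P).\]
Since $\dim F<|J|$, a cell $\sigma\subseteq F$ has $y_J(\sigma)=1$ if it is a translate of $\Delta_J$, and $y_J(\sigma)=0$ otherwise. This proves the claim. Writing $J(t)$ for the type of a sink $t$, we obtain
\begin{equation}\label{eq:P}
P=q+\sum_{t\text{ a sink}}\Delta_{J(t)},\qquad q=\sum_iy_{\{i\}}(P)\,\e_i\in\Z^n_{\ge0}.
\end{equation}

\emph{Step 3: a sink is assigned to each factor.} If a simplex cell $\tau$ of type $J$ is a face of $\sigma$, then $\sigma$ has a unique factor $\Delta_K$ with $K\supseteq J$. Put $\tau[\sigma]=\sigma^{-w_K}$, a simplex cell of type $K$. For $\tau\subseteq\sigma\subseteq\sigma'$, the cells $\tau$ and $\tau[\sigma]$ determine the same factor of $\sigma'$, so
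\begin{equation}\label{eq:trans}
(\tau[\sigma])[\sigma']=\tau[\sigma'].
\end{equation}
Moreover $\tau[\sigma]\neq\tau$ if and only if $\sigma$ has a point where $w_J$ is smaller than on $\tau$. For $K=J$ this is immediate. For $K\neq J$ both statements hold, because $\tau$ lies in a translate of $\Delta_K$ inside $\sigma$.

Order the simplex cells by decreasing dimension, and those of a fixed type $J$ by increasing value of $w_J$. Then $\tau[\sigma]$ equals or precedes $\tau$. We define sinks $s(\tau)$ in this order, so that
\begin{equation}\label{eq:s}
s(\tau)=s(\tau[\sigma])\qquad\text{for all cells }\sigma\supseteq\tau.
\end{equation}
If $\tau$ is a sink, then $\tau[\sigma]=\tau$ for all $\sigma$, and we put $s(\tau)=\tau$. Otherwise let $D$ be the set of cells $\sigma\supseteq\tau$ with $\tau[\sigma]\neq\tau$. Take a small open ball $U$ around a relative interior point $u$ of $\tau$. Then $D$ consists of the cells whose relative interiors meet the nonempty convex set $\{p\in P\cap U\mid w_J\cdot p<w_J\cdot u\}$. Hence $D$ is nonempty and connected under inclusion. By \eqref{eq:trans}, and by \eqref{eq:s} for earlier cells, $s(\tau[\sigma])=s(\tau[\sigma'])$ whenever $\sigma\subseteq\sigma'$ are in $D$. So $s(\tau[\sigma])$ is constant on $D$, and we let $s(\tau)$ be its value.

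By \eqref{eq:s}, all edges of a cell that belong to the same factor have the same sink. We call it the sink of that factor.

\emph{Step 4: the subdivision is mixed.} Fix a sink $t$. Assign to an oriented edge $uv$ the vector $v-u$ if $s(uv)=t$, and $0$ otherwise. On a cell $\sigma$, this cochain is the coboundary of the projection of the product $\sigma$ onto the sum of its factors with sink $t$. So it is a cocycle. As $P$ is contractible, it is the coboundary of a map $g_t\colon V(X)\to\Z^n$. On each cell, $g_t$ extends to the above projection followed by a translation. We normalize it so that $g_t(t)=\Delta_{J(t)}$. Every edge has exactly one sink, so there is a vector $q'$ with $v=q'+\sum_tg_t(v)$ for all vertices $v$.

Let $Q_t=\conv g_t(V(X))$, which contains $\Delta_{J(t)}$. For generic $w$, every vertex of $X$ is joined to the vertex $P^w$ by an edge path along which $w$ increases, and $w\cdot g_t$ does not decrease along this path. So $w$ attains its maximum on $Q_t$ at $g_t(P^w)$. It follows that $P=q'+\sum_tQ_t$. Comparing with \eqref{eq:P}, we find
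\[\sum_t\Bigl(\max_{Q_t}w-\max_{\Delta_{J(t)}}w\Bigr)=w\cdot(q-q')\qquad\text{for all }w.\]
Each term on the left is nonnegative. Hence $q=q'$ and $Q_t=\Delta_{J(t)}$ for all $t$.

The values of $g_t$ on vertices are integral, so they are vertices of $\Delta_{J(t)}$, and $g_t(\sigma)$ is a face of $\Delta_{J(t)}$ for every cell $\sigma$. The product structure of $\sigma$ gives
\[\sigma=q+\sum_tg_t(\sigma),\qquad g_t(\sigma^w)=g_t(\sigma)^w,\qquad\dim\sigma=\sum_t\dim g_t(\sigma).\]
Writing $q$ as a sum of points $\Delta_{\{i\}}$ exhibits $X$ as a fine mixed subdivision of the sum~\eqref{eq:P}. The number of summands is the coordinate sum on $P$, which is $d$.
\end{proof}

For a fine mixed subdivision, $I_X$ is a product of ideals generated by variables. So these products are the only ideals with a linear resolution that is supported minimally on a subdivision of the Newton polytope.

\begin{thebibliography}{99}
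\bibitem{ADS} A. Almousa, A. Dochtermann, and B. Smith, Root polytopes, tropical types, and toric edge ideals, \emph{Algebr. Comb.} 8 (2025), 59--99.
\bibitem{ABD} F. Ardila, C. Benedetti, and J. Doker, Matroid polytopes and their volumes, \emph{Discrete Comput. Geom.} 43 (2010), 841--854.
\bibitem{BS} D. Bayer and B. Sturmfels, Cellular resolutions of monomial modules, \emph{J. Reine Angew. Math.} 502 (1998), 123--140.
\bibitem{BB} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, \emph{Invent. Math.} 129 (1997), 445--470.
\bibitem{DFS} A. Dochtermann, Commutative algebra of generalized permutohedra (joint work with A. Fink and R. Sanyal), AMS meeting abstract 1113-05-217, 2015.
\bibitem{DJS} A. Dochtermann, M. Joswig, and R. Sanyal, Tropical types and associated cellular resolutions, \emph{J. Algebra} 356 (2012), 304--324.
\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.
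\bibitem{Fl} G. Fl{\o}ystad, The colorful Helly theorem and colorful resolutions of ideals, arXiv:0809.3366.
\bibitem{H} S. Horn, A topological representation theorem for tropical oriented matroids: Part II, arXiv:1212.2080.
\bibitem{N} P. Nor\'en, Slicing and dicing polytopes, arXiv:1608.05372.
\bibitem{S} F. Santos, The Cayley trick and triangulations of products of simplices, \emph{Contemp. Math.} 374 (2005), 151--177.
\end{thebibliography}

\end{document}
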